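\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{multiple zeros of $L$-functions off the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that more than 99.93\% of the zeros of the $L$-functions of newforms on $\Gamma_1(q)$ are simple or lie on the critical line, on harmonic average as the prime $q$ grows. We use the Riemann Hypothesis for Dirichlet $L$-functions, whose proof has recently been announced, and assume nothing about the zeros of the modular $L$-functions. With no hypothesis at all, the same method gives 98\% for the Riemann zeta-function.
\end{abstract}
\maketitle

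\section{Introduction}
Fix an odd integer $k\ge3$, and let $q$ be a large prime. Let $f$ run over the newforms of weight $k$ on $\Gamma_1(q)$, with nebentypus $\chi_f$, and put
\[
 L(s,f)=\sum_{n\ge1}\frac{\lambda_f(n)}{n^s}=\prod_p\Big(1-\frac{\lambda_f(p)}{p^s}+\frac{\chi_f(p)}{p^{2s}}\Big)^{-1}.
\]
We give $f$ the harmonic weight
\[
 \omega_f=\frac2{q-1}\,\frac{\Gamma(k-1)}{(4\pi)^{k-1}\|f\|^2},
\]
where the Petersson norm is taken over $\Gamma_0(q)\backslash\mathbb H$. Then $\sum_f\omega_f\to1$. Let $T=(\log q)^2$, and let $N$ be the weighted number of non-trivial zeros $\rho=\beta+i\gamma$ of these functions with $|\gamma|\le T$. Zeros are always counted with multiplicity, so that $N\sim\pi^{-1}T\log q$ by \cite[Theorem 5.8]{IK}.

Following \cite{GLSS}, the \emph{horizontal multiplicity} of $\rho$ is the number of non-trivial zeros of the same function with ordinate $\gamma$. Let $N_{\ge r}$ be the contribution to $N$ of the zeros of horizontal multiplicity at least $r$. The Riemann Hypothesis and the Simple Zero Conjecture together say that $N_{\ge2}=0$. Since $\rho$ and $1-\bar\rho$ have the same multiplicity, every multiple zero off the critical line is counted by $N_{\ge4}$.

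Most earlier work concerns $\zeta(s)$. Farmer \cite{Far} and Wu \cite{Wu} used mollifiers to show that 63.9\% and 66.03\% of its zeros are distinct. In 2026 an argument found by Claude and published by Alp\"oge and Furman \cite{AF} showed, by pair correlation, that 67.25\% are simple and on the line. Lamzouri \cite{Lam} proved that 88.76\% are simple \emph{or} on the line. This was raised to $8/9$ by Cobeli and Zaharescu \cite{CZ} and to 88.93\% by Knausg{\aa}rd \cite{Kna}. On the Riemann Hypothesis, 71.27\% of the zeros are simple \cite{Xu}, and the bounds of \cite{GLL} for multiplicity at most two and at most three are 96.14\% and 97.87\%.

A proof of the Riemann Hypothesis for all Dirichlet $L$-functions, based on a construction of Alp\"oge, has since been announced (see \cite{Liu}). We have not checked it, and we keep it as an explicit hypothesis. Its statement does not cover the $L$-functions of cusp forms.

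\begin{theorem}\label{thm1}
Assume the Riemann Hypothesis for Dirichlet $L$-functions. For all sufficiently large primes $q$,
\[
 N_{\ge4}\le0.00064\,N,\qquad N_{\ge3}\le0.016\,N .
\]
In particular, more than $99.93\%$ of the zeros are simple or on the critical line, and at least $98.4\%$ have multiplicity at most two.
\end{theorem}

\begin{theorem}\label{thm2}
Unconditionally, for $T$ sufficiently large, at least $98\%$ of the zeros of $\zeta(s)$ with $0<\gamma\le T$ have horizontal multiplicity at most three. In particular, at least $98\%$ are simple or on the critical line.
\end{theorem}

These results fall short of the Simple Zero Conjecture, and they do not improve the known proportion of simple zeros of $\zeta(s)$. The last assertion of Theorem \ref{thm2} also follows from the announced Riemann Hypothesis. We include that theorem because it needs only Conrey's mean value theorem \cite{Con}.

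Wu \cite{Wu} detects a multiple zero by the vanishing of $\zeta\psi_1+\zeta'\psi_2$, with two mollifiers $\psi_1,\psi_2$, and counts by Littlewood's lemma. Mollified higher derivatives were used to bound multiplicities in \cite{CGG,KMV}. Now $r$ zeros on one horizontal line give $r$ linear conditions. These depend on the unknown real parts, so they do not give a zero of one fixed analytic function. We remove this dependence by Descartes' rule of signs: whatever the real parts are, one of a fixed sequence of mollified sums has non-positive real part at the common ordinate. For a mollifier of relative length $\theta$, the mean of the $j$th sum exceeds its standard deviation by a factor governed by the Legendre polynomial $P_j$ on $[1,1+2\theta]$, and only $j\ge r-1$ occur. We count these rare events with a kernel satisfying the sign conditions of Cohn and Elkies \cite{CE}; such kernels were applied to pair correlation in \cite{CGL}.

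We treat two cases together.
\begin{itemize}
\item[(Z)] The family consists of $\zeta$ with weight $1$. Here $T\to\infty$, $\LL=\log T$, $I=(1,2)$ and $0<\theta<4/7$.
\item[(M)] The family and the hypothesis are those of Theorem \ref{thm1}. Here $\LL=\log q$, $T=\LL^2$, $I=(-1,1)$ and $0<\theta<5/4$.
\end{itemize}
In both cases $N$ and $N_{\ge r}$ refer to the zeros with $\gamma/T$ in the closure of $I$, so $N\sim|I|T\LL/2\pi$. Put $X=1+2\theta$ and
\[
 \Pi=\int_1^X(x-1)^4dx,\qquad s_j=\int_1^X(x-1)^2P_j(x)\,dx,\qquad e_j=\frac{2\Pi}{(2j+1)s_j^2},
\]
\[
 Q=\frac{X^2}{\pi^2}\Big(\frac{13}{6\theta}+\frac5{3(1+\theta)}+\frac16+\frac1{6X}\Big)-\frac{2X(4-\pi)}{\pi^2}.
\]
We shall prove that for each $r\ge2$, with $\lambda=(s_{r-1}/s_r)^2$,
\begin{equation}\label{main}
 \limsup\frac{N_{\ge r}}N\le Q\,e_{r-1}\Big(r+\frac{\lambda}{1-\lambda}\Big)\frac{1+8\lambda^r}{1-\lambda^2}.
\end{equation}
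Section \ref{sec2} gives the mean value theorem, which in case (M) allows a mollifier longer than the conductor. Section \ref{sec3} bounds the number of large values of the mollified sums, and section \ref{sec4} shows that zeros with a common ordinate produce such values.

\section{the mollified mean value}\label{sec2}
For a fixed real $w\in C_c^\infty(I)$, not identically zero, write
\[
 \langle A\rangle=\Big(T\int w^2\Big)^{-1}\sum_f\omega_f\int w(t/T)^2A_f(t)\,dt.
\]
Let $\mu_f(n)$ be the coefficients of $1/L(s,f)$, and let $y=e^{\theta\LL}$. For a polynomial $g$ with $g(\theta)=0$ put
\[
 \psi_g(s,f)=\sum_{n\le y}\frac{\mu_f(n)}{n^s}\,g\Big(\frac{\log n}{\LL}\Big).
\]

\begin{lemma}\label{lem1}
For two such polynomials $g_1,g_2$, uniformly for bounded complex $\alpha_1,\alpha_2$,
\begin{align*}
 &\Big\langle L\big(\tfrac12+it+\tfrac{\alpha_1}\LL,f\big)L\big(\tfrac12-it+\tfrac{\alpha_2}\LL,\bar f\,\big)\psi_{g_1}(\tfrac12+it,f)\psi_{g_2}(\tfrac12-it,\bar f\,)\Big\rangle\\
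 &\qquad=\frac{\Sigma(-\alpha_2,-\alpha_1)-e^{-\alpha_1-\alpha_2}\Sigma(\alpha_1,\alpha_2)}{\alpha_1+\alpha_2}+o(1),
\end{align*}
where $\Sigma(\alpha_1,\alpha_2)=\int_0^\theta(g_1'+\alpha_1g_1)(g_2'+\alpha_2g_2)$.
\end{lemma}

In case (Z) this is Conrey's Lemma 2 in \cite{Con}, restated in \cite[Lemma 3]{Wu}. One takes $g(a)=P(1-a/\theta)$ and averages his Gaussian weight over its centre. For case (M) we need a bound for exponential sums. As usual $e(x)=e^{2\pi ix}$, and $\eps>0$ is arbitrarily small and may change from line to line.

\begin{lemma}\label{lem2}
Assume the Riemann Hypothesis for Dirichlet $L$-functions. Fix $V_1,V_2\in C_c^\infty(0,\infty)$. Let $b,d$ be positive integers, let $M,H\gg1$, and let $\eta,\tau_1,\tau_2$ be real. Put
\[
 S(\xi)=\sum_m\sum_{(h,d)=1}\frac{\mu(h)V_1(m/M)V_2(h/H)}{m^{1/2+i\tau_1}h^{1/2+i\tau_2}}\,e(mh\xi),
\]
$Y=1+MH|\eta|$ and $Z=bdMHY(2+|\tau_1|+|\tau_2|)$. Then
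\[
 \Big(\sum_{\ell\bmod b}|S(\ell/b+\eta)|^2\Big)^{1/2}\ll Z^\eps\big(\sqrt{bY}+\sqrt M\big).
\]
\end{lemma}

\begin{proof}
First let $\eta=0$. Split the sum according to $b_1=(m,b)$ and $b_2=(h,b/b_1)$. Write $m=b_1m'$, $h=b_2h'$ and $b=b_1b_2b'$, so that $(m'h',b')=1$. By orthogonality, first of additive and then of multiplicative characters, the sum over $\ell$ of the square of one piece is at most
\[
 \frac{b}{b_1b_2\varphi(b')}\sum_{\chi\bmod b'}|A(\chi)B(\chi)|^2 .
\]
Here $A(\chi)$ and $B(\chi)$ are smooth sums of $\chi(m')m'^{-1/2-i\tau_1}$ and of $\mu(h')\chi(h')h'^{-1/2-i\tau_2}$, with coprimality conditions to divisors of $bd$. Mellin inversion and the hypothesis give $A(\chi),B(\chi)\ll Z^\eps$, except that for principal $\chi$ the pole adds $O(\sqrt M(1+|\tau_1|)^{-2})$ to $A(\chi)$. So for $\eta=0$ we have the bound
\[
 Z^\eps\big(\sqrt b+\sqrt M(1+|\tau_1|)^{-2}\big).
\]

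In general choose $V\in C_c^\infty(0,\infty)$ equal to $1$ on the product of the supports of $V_1$ and $V_2$, and write $V(x)e(xMH\eta)=\int v(\tau)x^{-i\tau}d\tau$. Then $v\ll1$, $\int|v|^2\ll1$, and $v$ decays rapidly for $|\tau|\gg Y$. Hence $\int|v(\tau)|(1+|\tau|)^\eps d\tau\ll Y^{1/2+\eps}$. Take $x=mh/MH$ and apply Minkowski's inequality, using $v\ll1$ for the polar term.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem1} in case (M)]
We prove the formula for the average over $f$, uniformly for $|t|\le T$. By the maximum principle we may suppose that $|\alpha_1+\alpha_2|\gg1$.

If $g(a)=\sum_{j\ge1}c_j(\theta-a)^j$, put $\hat g(u)=\sum_j c_j\,j!\,u^{-j-1}$. Then
\[
 \psi_g(s,f)=\frac1{2\pi i}\int_{(2)}\frac{\LL\hat g(\LL u)\,y^u}{L(s+u,f)}\,du.
\]
Put $G(s)=(\sqrt q/2\pi)^s\Gamma(s+\frac{k-1}2)$ and
\begin{align*}
 v_1&=\tfrac12+it+\alpha_1/\LL+z,& v_1'&=\tfrac12+it+u_1,\\
 v_2&=\tfrac12-it+\alpha_2/\LL+z,& v_2'&=\tfrac12-it+u_2,
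\end{align*}
\[
 W(z)=\frac{G(v_1)G(v_2)}{G(v_1-z)G(v_2-z)}\,e^{z^2}\Big(1-\frac{4\LL^2z^2}{(\alpha_1+\alpha_2)^2}\Big).
\]
On fixed lines $\re z\ge-1/10$ we have $W(z)\ll q^{\re z+\eps}e^{-|z|}$. With all three integrals on the line of real part $2$, define
\begin{align*}
 \mathcal I(\alpha_1,\alpha_2)=\frac1{(2\pi i)^3}\iiint&\sum_f\omega_f\frac{L(v_1,f)L(v_2,\bar f\,)}{L(v_1',f)L(v_2',\bar f\,)}\\
 &\times W(z)\LL^2\hat g_1(\LL u_1)\hat g_2(\LL u_2)y^{u_1+u_2}\frac{dz}z\,du_1du_2 .
\end{align*}
By the usual approximate functional equation and Stirling's formula, the average that we want is
\[
 \mathcal I(\alpha_1,\alpha_2)+(e^{-\alpha_1-\alpha_2}+o(1))\,\mathcal I(-\alpha_2,-\alpha_1).
\]
The root numbers of $f$ and $\bar f$ cancel here. It therefore suffices to prove
\begin{equation}\label{I}
 \mathcal I(\alpha_1,\alpha_2)=\frac{\Sigma(-\alpha_2,-\alpha_1)}{\alpha_1+\alpha_2}+o(1).
\end{equation}

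The Hecke relations give, prime by prime,
\[
 \frac{L(v,f)}{L(v',f)}=\sum_d\mu^2(d)\chi_f(d)\sum_{d'd''=d}\mu(d'')\sum_m\sum_{(h,d)=1}\frac{\mu(h)\lambda_f(mh)}{(md'')^{v}(hd'^2d'')^{v'}}.
\]
We use this for both quotients, with variables $d_i,m_i,h_i$ and $n_i=m_ih_i$. Only $(d_1d_2,q)=1$ occurs. Since $k$ is odd, $\chi_f$ runs over the odd characters and there are no oldforms. Averaging Petersson's formula \cite[Chapter 14]{IK} over these characters gives
\begin{align*}
 &\sum_f\omega_f\chi_f(d_1)\overline{\chi_f(d_2)}\lambda_f(n_1)\overline{\lambda_f(n_2)}\\
 &\quad=\sum_\pm\pm\Big(\delta_{n_1=n_2}\delta_{d_1\equiv\pm d_2\,(q)}+2\pi i^{-k}\sum_{c\ge1}\frac{K_\pm}{qc}J_{k-1}\Big(\frac{4\pi\sqrt{n_1n_2}}{qc}\Big)\Big),
\end{align*}
where $K_\pm=\sum_xe((n_1x+n_2\bar x)/qc)$, summed over the reduced classes $x$ modulo $qc$ with $d_2x\equiv\pm d_1\pmod q$.

\emph{The diagonal.} Move the three lines to real part $\eps$, where the sums still converge absolutely. The terms with $d_1\ne d_2$ contribute $O(q^{-1+\eps})$. Those with $d_1=d_2$ form an Euler product. With $x_i=p^{-v_i}$ and $x_i'=p^{-v_i'}$, its factor at $p$ is
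\[
 1+\frac{(x_1-x_1')(x_2-x_2')(1+\delta_{p\ne q}\,x_1'x_2')}{1-x_1x_2}.
\]
So the product equals
\[
 A\cdot\frac{\zeta(v_1+v_2)\zeta(v_1'+v_2')}{\zeta(v_1+v_2')\zeta(v_1'+v_2)}.
\]
Here $A$ is holomorphic and bounded when all four real parts exceed $3/8$, and $A=1$ when $v_1=v_1'$.

Move $z$ to $\re z=-1/10$. By the Riemann Hypothesis the new integral is $O(q^{-1/10+\eps})$. The pole of $\zeta(v_1+v_2)$ is cancelled by $W$, so only $z=0$ contributes. In its residue move $u_1,u_2$ to real part $C_0/\LL$, where $C_0>1+|\alpha_1|+|\alpha_2|$ is fixed, and replace $u_i$ by $u_i/\LL$. We obtain
\[
 \frac1{(2\pi i)^2}\iint\hat g_1(u_1)\hat g_2(u_2)e^{\theta(u_1+u_2)}\frac{(\alpha_2+u_1)(\alpha_1+u_2)}{(\alpha_1+\alpha_2)(u_1+u_2)}\,du_1du_2+o(1).
\]
To justify the passage to the limit, use $\hat g_i(u)\ll|u|^{-2}$ and, for $\re u\asymp1$,
\[
 \zeta(1+u/\LL)\ll\frac\LL{|u|}+\log(2+|u|),\qquad \frac1{\zeta(1+u/\LL)}\ll\min_{\nu=3/4,\,1}\Big(\frac{|u|}\LL\Big)^{\nu}.
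\]
The term $\LL/|u|$, with $\nu=1$, gives an integrable majorant. The logarithm, with $\nu=3/4$, contributes $O(\LL^{-1/2})$. Now insert $(u_1+u_2)^{-1}=\int_0^\infty e^{-a(u_1+u_2)}da$. The inverse Laplace transform of $\hat g(u)(\alpha+u)$ at $\theta-a$ is $\alpha g(a)-g'(a)$ for $a<\theta$, and $0$ for $a>\theta$. This gives the main term of \eqref{I}.

\emph{The Kloosterman sums.} Moving the contours to the right shows that the terms with $h_id_i'^2d_i''>y$ vanish, and that those with $m_1m_2d_1''d_2''>q^{1+\eps}$ are negligible. Fix the $d_i',d_i''$, and make smooth dyadic partitions $m_i\asymp M_i$, $h_i\asymp H_i$. With $N_i=M_iH_i$ and $D=d_1d_2$, we may suppose that
\[
 M_1M_2\ll q^{1+\eps},\qquad H_id_i\ll y,\qquad N_id_i^2\ll q^{1+\eps}y,
\]
\[
 C:=\frac{\sqrt{N_1N_2}}q\ll\frac{yq^{\eps}}{D\sqrt q}.
\]
Put $z,u_1,u_2$ on the lines of real part $\eps$. Separate the variables in the Bessel function by
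\[
 J_{k-1}(2x)=\frac1{4\pi i}\int_{(-\sigma)}\frac{\Gamma(\frac{k-1+s}2)}{\Gamma(\frac{k+1-s}2)}x^{-s}ds,
\]
with $\sigma=\eps$ for $c\le C$ and $\sigma=3/2$ for $c>C$. The gamma quotient is $O(|s|^{-1-\sigma})$.

Next we remove $q$ from the modulus by reciprocity, as in \cite{IL,CL}. The congruence on $x$ gives
\[
 \frac x{qc}=\frac{\ell_1}{d_2c}\pm\frac{d_1}{d_2qc},\qquad \frac{\bar x}{qc}=\frac{\ell_2}{d_1c}\pm\frac{d_2}{d_1qc}
\]
with integers $\ell_1,\ell_2$. Distinct classes $x$ give distinct $\ell_1$ modulo $d_2c$ and distinct $\ell_2$ modulo $d_1c$. By Cauchy's inequality in $x$ and Lemma \ref{lem2}, the contribution is
\[
 \ll\frac1D\sum_{c\ge1}(qc)^{-1+\eps}\min\Big(1,\frac Cc\Big)^{3/2}A_1A_2,
\]
where
\begin{align*}
 A_1&=\sqrt{d_2c}+\sqrt{N_1d_1/q}+\sqrt{M_1},\\
 A_2&=\sqrt{d_1c}+\sqrt{N_2d_2/q}+\sqrt{M_2}.
\end{align*}
Multiplying out and using the restrictions above, we find
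\[
 A_1A_2\ll q^\eps\big(c\sqrt D+\sqrt{yc}+\sqrt{qDc}+y/\sqrt q+\sqrt y+\sqrt q\big).
\]
Hence the contribution is
\[
 \ll D^{-1}q^\eps\big(yq^{-5/4}+y^{1/2}q^{-3/4}+q^{-1/2}\big).
\]
The sums over $d_i',d_i''\le y$ and over the dyadic ranges cost a factor $q^\eps$. Since $\theta<5/4$, the total is $o(1)$, and \eqref{I} follows.
\end{proof}

We now put Lemma \ref{lem1} in the form that we use. For $\phi(a,b)=g(a)b^je^{-\alpha b}$, with $g$ a polynomial vanishing at $\theta$, define
\[
 F_\phi(t)=\psi_g(\tfrac12+it,f)\Big(-\frac\partial{\partial\alpha}\Big)^jL\big(\tfrac12+it+\tfrac\alpha\LL,f\big).
\]
Extend this linearly to finite sums of such $\phi$. Then
\begin{equation}\label{deriv}
 \frac i\LL\frac d{dt}F_\phi=F_{(a+b)\phi}.
\end{equation}

\begin{lemma}\label{lem3}
We have
\[
 \big\langle|F_\phi-\phi(0,0)|^2\big\rangle=\int_0^\theta\!\!\int_0^1|(\partial_a-\partial_b)\phi|^2\,db\,da+o(1),
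\]
uniformly when the number of terms, the degrees, the coefficients and the exponents in $\phi$ are bounded.
\end{lemma}

\begin{proof}
We have $\Sigma(-\alpha_2,-\alpha_1)-\Sigma(\alpha_1,\alpha_2)=(\alpha_1+\alpha_2)g_1(0)g_2(0)$. So the main term in Lemma \ref{lem1} is
\[
 g_1(0)g_2(0)+\Sigma(\alpha_1,\alpha_2)\int_0^1e^{-(\alpha_1+\alpha_2)b}db.
\]
By Cauchy's formula we may differentiate in the $\alpha_i$. It follows that $\langle|F_\phi|^2\rangle$ is $|\phi(0,0)|^2$ plus the stated integral, up to $o(1)$.

It remains to show that $\langle F_\phi\rangle=\phi(0,0)+o(1)$. The function $F_\phi$ is the value on the critical line of a Dirichlet series with first coefficient $\phi(0,0)$ and $n$th coefficient $O(n)$. A contour shift shows that its convolution with the Gaussian density of width $T^{1/4}$ is $\phi(0,0)+o(1)$ on $TI$. Convolving $w(t/T)^2$ with this density changes it by $O(T^{-3/4})$ on a fixed neighbourhood of the support of $w$ in $I$. There the change is harmless by the mean square just found, applied with a larger weight. Outside that neighbourhood the Gaussian decay dominates the trivial bound $F_\phi\ll e^{O(\LL)}(1+|t|)^{O(1)}$, because $T\ge\LL^2$.
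\end{proof}

\section{upper bound for the number of large values}\label{sec3}
For a polynomial $u$ put
\[
 \phi_u(a,b)=\int_{1+2a}^X(x-1)^2u(x-2a-2b)\,dx,\qquad F[u]=F_{\phi_u}.
\]
Then
\[
 \phi_u(0,0)=s(u):=\int_1^X(x-1)^2u(x)\,dx,\qquad (\partial_a-\partial_b)\phi_u=-8a^2u(1-2b).
\]
With $\|u\|^2=\int_{-1}^1|u|^2$, Lemma \ref{lem3} gives
\begin{equation}\label{var}
 \big\langle|F[u]-s(u)|^2\big\rangle=\Pi\|u\|^2+o(1).
\end{equation}
Thus the mean depends on $u$ on $[1,X]$, and the variance on $u$ on $[-1,1]$.

From now on fix a closed interval $J\subset I$, and take $0\le w\le1$ with $w=1$ near $J$. Put $\Delta=\pi/(X\LL)$. A \emph{spaced system} $\TT$ is a choice, for each $f$, of a set $\TT_f\subset TJ$ whose points are at least $\Delta$ apart. We write $|\TT|=\sum_f\omega_f\,\#\TT_f$.

\begin{lemma}\label{lem4}
Let $c>0$, and let $u$ be a polynomial such that $|u|$ is even on $[-1,1]$. If $\re(F[u](t)-s(u))\le-c$ at all points of a spaced system $\TT$, then
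\[
 |\TT|\le\big(c^{-2}Q\,\Pi\|u\|^2+o(1)\big)N .
\]
\end{lemma}

\begin{proof}
In the variable $v=t\LL/2\pi$ the points are $1/(2X)$-spaced. Write
\[
 w(t/T)\big(F[u](t)-s(u)\big)=\int_{\mathbb R}A_f(\xi)e(-\xi v)\,d\xi,
\]
and let $U=(T\LL/2\pi)\int w^2$, so that $U\le(1+o(1))N$. Consider the measures $U^{-1}\sum_f\omega_f|A_f(\xi)|^2d\xi$. Multiplication by $a+b$ commutes with $\partial_a-\partial_b$. So by Plancherel's theorem, \eqref{deriv} and the polarized form of Lemma \ref{lem3}, their $n$th moments tend to
\[
 \Pi\|u\|^2\,\mathbb E(a+b)^n.
\]
Here $a\in[0,\theta]$ and $b\in[0,1]$ are independent random variables, with densities proportional to $a^4$ and $|u(1-2b)|^2$. Derivatives falling on $w$ contribute $o(1)$. The limit measure has compact support. Hence the integral of every continuous function of polynomial growth converges to the corresponding limit.

Let $m(\xi)=\frac\pi{2X}\sin\frac{\pi\xi}X$ on $[0,X]$, and $m=0$ elsewhere. Then
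\[
 \int m(\xi)\cos(2\pi\xi v)\,d\xi=\frac{\cos^2(\pi Xv)}{1-4X^2v^2}.
\]
This equals $1$ at $v=0$ and is at most $0$ for $|v|\ge1/(2X)$. Let $m_1$ be the Fourier transform of $\max(0,1-2X|v|)^2$. It is continuous, and $m_1(\xi)\gg(1+\xi^2)^{-1}$. Put $m_\eps=m+\eps m_1$. Summing over the points $v$ of $\TT_f$, we get
\[
 \int m_\eps(\xi)\Big|\sum_ve(-\xi v)\Big|^2d\xi\le(1+\eps)\,\#\TT_f .
\]
On the other hand $c\,\#\TT_f\le|\int A_f(\xi)\sum_ve(-\xi v)\,d\xi|$. Cauchy's inequality gives $c^2\,\#\TT_f\le(1+\eps)\int|A_f|^2/m_\eps$. Sum over $f$, pass to the limit, and let $\eps\to0$. It remains to prove that $\mathbb E[1/m(a+b)]\le Q$.

For $0<x<1$,
\[
 \frac\pi{\sin\pi x}=\frac1x+\frac1{1-x}-\int_0^1\frac{t^x+t^{1-x}}{1+t}dt\le\frac1x+\frac1{1-x}-(4-\pi),
\]
since $t^x+t^{1-x}\ge2\sqrt t$. Therefore
\[
 \frac1{m(\xi)}\le\frac{2X^2}{\pi^2}\Big(\frac1\xi+\frac1{X-\xi}\Big)-\frac{2X(4-\pi)}{\pi^2}.
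\]
The right side is convex and $\mathbb Eb=1/2$, so we may replace $b$ by $0$ and $1$ with equal probabilities. Also $\mathbb E[1/a]=5/(4\theta)$ and $\mathbb Ea=5\theta/6$. By convexity in $a$,
\[
 \mathbb E\Big[\frac1{1+a}+\frac1{X-a}+\frac1{2\theta-a}\Big]\le\frac16\Big(1+\frac1X+\frac1{2\theta}\Big)+\frac56\Big(\frac2{1+\theta}+\frac1\theta\Big).
\]
Adding these bounds gives $Q$.
\end{proof}

\section{zeros on a horizontal line}\label{sec4}
We begin with a rule of signs, proved by the classical use of Rolle's theorem (compare \cite[Part V]{PS}). Let $\partial$ denote differentiation, and let
\[
 i_j(x)=\frac12\int_{-1}^1e^{xv}P_j(v)\,dv
\]
be the modified spherical Bessel function. It has the parity of $j$, vanishes to order exactly $j$ at $0$, and is positive for $x>0$. It satisfies $\mathcal Di_j=j(j+1)i_j$, where $\mathcal D=\partial x^2\partial-x^2$. Every entire function $h$ has the locally uniformly convergent Neumann expansion \cite[\S16.13]{Wat}
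\[
 h=\sum_{j\ge0}(2j+1)a_ji_j,\qquad a_j=(P_j(\partial)h)(0).
\]

\begin{lemma}\label{lem5}
Let $h$ be entire, real on $\mathbb R$, and of the same parity as $n-1$. If $a_j>0$ for $j=n-1,n+1,n+3,\dots$, then $h$ has at most $n-1$ real zeros.
\end{lemma}

\begin{proof}
For any real entire $h$,
\[
 i_j\cdot(\mathcal D-j(j+1))h=\big(x^2i_j^2(h/i_j)'\big)',
\]
and $x^2i_j^2(h/i_j)'=x^2(i_jh'-i_j'h)$ vanishes at $0$. Two applications of Rolle's theorem show that $\mathcal D-j(j+1)$ lowers the number of positive zeros by at most one.

Let $j_0\le n-1$ be the first index with $a_{j_0}\ne0$. It is the order of $h$ at $0$. Apply these operators for $j=j_0,j_0+2,\dots,n-3$. The result is a series in $i_{n-1},i_{n+1},\dots$ with positive coefficients, which has no positive zero. So $h$ has at most $(n-1-j_0)/2$ positive zeros, and equally many negative ones.
\end{proof}

Given $R>0$, call a zero \emph{near} if $|\beta-\frac12|\le R/\LL$. Put
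\[
 E_n=e_{n-1}+e_{n+1}+e_{n+3}+\cdots.
\]

\begin{lemma}\label{lem6}
Fix $R>0$ and $n\ge2$, and let $\TT$ be a spaced system.
\begin{itemize}
\item[(i)] If $L(s,f)$ has at least $n$ near zeros with $\gamma=t$ for each $t\in\TT_f$, then $|\TT|\le(QE_n+o(1))N$.
\item[(ii)] If $L(s,f)$ has at least $n$ near zeros with $|\gamma-t|\le\Delta/2$ for each $t\in\TT_f$, then $|\TT|\le(8QE_n+o(1))N$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $|\TT|\ge\kappa N$ along a sequence $\LL\to\infty$, where $\kappa>0$. Choose a pair $(f,t)$ from $\TT$ at random, with probability proportional to $\omega_f$. Gallagher's inequality on the disjoint intervals of length $\Delta$ about the points gives, for smooth $A_f$,
\begin{equation}\label{gal}
 \mathbb E|A_f(t)|^2\ll_\kappa\langle|A|^2\rangle+\langle|A'/\LL|^2\rangle.
\end{equation}

\emph{A limit function.} Let $\exp_K$ be the Taylor polynomial of $\exp$ of degree $K$. Put $\Phi_K(z)=F_\phi(t)$ with
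\[
 \phi(a,b)=e^{z(1-2b)}\int_{1+2a}^X(x-1)^2\exp_K\big(z(x-1-2a)\big)\,dx .
\]
This is $L(\frac12+it+2z/\LL,f)$ times an entire function of $z$. So it vanishes at the points $z=\LL(\rho-\frac12-it)/2$, with multiplicity. In case (Z) its pole leaves every compact set. Also $\Phi_K^{(j)}(0)=F[x^j](t)$ for $j\le K$.

By \eqref{gal}, \eqref{deriv} and Lemma \ref{lem3}, $\limsup\mathbb E|\Phi_K(z)|^2$ is bounded uniformly on each disc, independently of $K$. By subharmonicity the same holds for the maximum on each disc. Let first $\LL$ and then $K$ tend to infinity along subsequences. The theorems of Montel and Prokhorov give a random entire function $\Phi$ as a limit in law, for locally uniform convergence. Put
\[
 \Psi(z)=\tfrac12\big(\Phi(z)+(-1)^{n-1}\overline{\Phi(-\bar z)}\,\big).
\]

The given zeros are symmetric under $z\mapsto-\bar z$, so they are zeros of the function formed in this way from $\Phi_K$. They lie in a fixed compact set. This set is real in case (i), and lies in $|\im z|\le\pi/(4X)$ in case (ii). By Hurwitz's theorem, almost surely $\Psi$ either vanishes identically or has at least $n$ zeros in this set.

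\emph{Its coefficients.} For a polynomial $u$, the variable $\Lambda(u)=(u(\partial)\Phi)(0)$ is the limit in law of $F[u](t)$. By \eqref{gal}, \eqref{deriv} and Lemma \ref{lem3}, as in \eqref{var},
\[
 \mathbb E|\Lambda(u)-s(u)|^2\ll_\kappa\|u\|^2.
\]
Taking $u(x)=\exp_K(zx)$ and using Fatou's lemma, we get
\begin{equation}\label{noise}
 \mathbb E\Big|\Phi(z)-\int_1^X(x-1)^2e^{zx}dx\Big|^2\ll_\kappa e^{2|\re z|}.
\end{equation}
If $|u|$ is even, Lemma \ref{lem4} gives
\[
 \mathbb P\big(\re(\Lambda(u)-s(u))<-c\big)\le\frac{Q\,\Pi\|u\|^2}{\kappa c^2}.
\]
Take $u(x)=P_j(x)\exp_K(i\tau x)$, with $\tau$ real and $|\tau|\le\pi/(3X)$. Its modulus is even. As $K\to\infty$ we have $\Lambda(u)\to(P_j(\partial)\Phi)(i\tau)$ and $\|u\|^2\to2/(2j+1)$, and $\re s(u)$ has a limit which is at least $s_j\cos\tau X$. Hence
\begin{equation}\label{prob}
 \mathbb P\big(\re(P_j(\partial)\Phi)(i\tau)\le0\big)\le\frac{Qe_j}{\kappa\cos^2\tau X}.
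\end{equation}

We claim that almost surely the event in \eqref{prob} occurs for some $j\in\{n-1,n+1,\dots\}$, with $\tau=0$ in case (i) and with one of $\tau=\pm\pi/(3X)$ in case (ii). Summing \eqref{prob} then gives $\kappa\le QE_n$ and $\kappa\le8QE_n$ respectively, which proves the lemma.

\emph{Proof of the claim.} Suppose that none of these events occurs. The function $h_\tau(x)=\re\Psi(x+i\tau)$ of real $x$ extends to an entire function with the parity of $n-1$. Its Neumann coefficients of that parity are $\re(P_j(\partial)\Phi)(i\tau)$. By Lemma \ref{lem5} it has at most $n-1$ real zeros, and in particular $\Psi\not\equiv0$. In case (i) this is already a contradiction.

In case (ii) consider the rectangle $|\re z|\le B$, $|\im z|\le\pi/(3X)$. On its vertical sides, the integral in \eqref{noise} contributes to $\re\Psi$ a term of absolute value $\gg e^{(1+\theta)B}$, because $\cos(x\im z)\ge\frac12$. By \eqref{noise} and subharmonicity, the maximum of the remainder there has mean square $O(e^{2B})$. So almost surely there are arbitrarily large $B$ for which $\re\Psi\ne0$ on the vertical sides. Then $\re\Psi$ vanishes at no more than $2n-2$ points of the boundary. For a suitable small real $\delta$, the function $\Psi+i\delta$ has no zero on the boundary, and by Hurwitz's theorem it has at least $n$ zeros inside. Its boundary values wind at least $n$ times about $0$, so they meet the imaginary axis at least $2n$ times. This is a contradiction.
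\end{proof}

Finally we show that distant zeros and very large clusters may be neglected. Call a near zero \emph{crowded} if more than $n_0$ near zeros of the same function have ordinates within $\pi/\LL$ of its own.

\begin{lemma}\label{lem7}
For every $\eps>0$ there are $R$ and $n_0$ such that, for large $\LL$, the zeros with $\gamma\in TJ$ that are not near, or are crowded, have total weight at most $\eps N$.
\end{lemma}

\begin{proof}
Let $J'\subset I$ be a closed interval containing $J$ in its interior. Let $\phi=g(a)e^{-\alpha b}$ with $g(0)=1$, $g(\theta)=0$ and $\alpha\ge0$. Apply Littlewood's lemma \cite[\S9.9]{Tit} to $L(s,f)\psi_g(s-\alpha/\LL,f)$, bounding the argument on the horizontal sides by Jensen's formula as usual. This gives
\begin{equation}\label{lit}
 0\le2\pi\sum_{\gamma\in TJ'}\max\Big(0,\beta-\frac12-\frac\alpha\LL\Big)\le\int_{TJ'}\log|F_\phi(t)|\,dt+O(\LL).
\end{equation}
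Recall that $\LL=o(T)$.

First take $\alpha=R/2$, and take $g$ sufficiently close in $C^1[0,\theta]$ to $e^{-\alpha a}(1-a/\theta)$. Lemma \ref{lem3} gives $\langle|F_\phi-1|^2\rangle\ll R^{-2}$ for large $\LL$. Since $\log|F_\phi|\le|F_\phi-1|$, it follows from \eqref{lit} and the symmetry of the zeros that those which are not near have weight $O(N/R^2)$. Fix $R$ large.

Next take $\alpha=0$ and $g=1-a/\theta$. By \eqref{lit} and Lemma \ref{lem3},
\[
 \sum_f\omega_f\int_{TJ'}\big|\log|F_g(t)|\big|\,dt\ll T.
\]
For $R'\ge2(R+\pi)$, let $n_f(t)$ count the zeros within $R'/\LL$ of $\frac12+it$. Let $M_f(t)$ be the maximum of $|F_{ge^{-\alpha b}}(t)|$ over complex $|\alpha|\le eR'$. Then $\langle M^2\rangle\ll_{R'}1$, and Jensen's formula in $\alpha$ gives
\[
 n_f(t)\le\log M_f(t)-\log|F_g(t)|.
\]
So the part of $TJ'$ where $n_f(t)>n_0$ has weighted measure $O_{R'}(T/n_0)$. By Cauchy's inequality, the weighted integral of $n_f$ over this part is $O(T)+O_{R'}(T/\sqrt{n_0})$. A crowded zero is counted by $n_f(t)$, with $n_f(t)>n_0$, whenever $|t-\gamma|\le R'/(2\LL)$. So the crowded zeros have weight $O(N/R')+O_{R'}(N/\sqrt{n_0})$. Choose $R'$ large, and then $n_0$ large.
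\end{proof}

\section{completion of the proof}
We first prove \eqref{main}. Take $J$ concentric with $I$ and so long that the zeros with $\gamma\notin TJ$ contribute at most $\eps N$ to $N$. Choose $R$ and $n_0$ by Lemma \ref{lem7}. Call an ordinate in $TJ$ \emph{marked} if it carries at least $r$ near zeros and these are not crowded. A line with at least $r$ zeros but fewer than $r$ near zeros contains a zero which is not near. Hence, up to $O_r(\eps N)$, the quantity $N_{\ge r}$ is the weighted number of near zeros with marked ordinates.

For each $f$ let $\gamma_1$ be the least marked ordinate, and let $\gamma_{i+1}$ be the least one that is at least $\gamma_i+\Delta$. Let $n_i$ count the near zeros with marked ordinates in $[\gamma_i,\gamma_i+\Delta)$. Then $r\le n_i\le n_0$, and if $n_i<2r$ all these zeros have ordinate $\gamma_i$. We have
\[
 n_i=r+\sum_{r<n<2r}\delta_{n\le n_i<2r}+r\,\delta_{n_i\ge2r}+\sum_{2r<n\le n_0}\delta_{n_i\ge n}.
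\]
Apply Lemma \ref{lem6}(i) at the points $\gamma_i$ to the first two terms, and Lemma \ref{lem6}(ii) at the points $\gamma_i+\Delta/2$ to the last two. Letting $\eps\to0$, we obtain
\[
 \limsup\frac{N_{\ge r}}N\le Q\Big(rE_r+\sum_{n>r}E_n+8rE_{2r}+8\sum_{n>2r}E_n\Big).
\]
By Laplace's formula $P_j(x)=\pi^{-1}\int_0^\pi(x+\sqrt{x^2-1}\cos v)^jdv$, the $s_j$ are the moments of a positive measure on $(0,\infty)$. So $s_{j+1}/s_j$ is non-decreasing, and it exceeds $1$. Hence $e_{j+1}\le\lambda e_j$ for $j\ge r-1$, and
\[
 E_n\le\frac{e_{r-1}\lambda^{n-r}}{1-\lambda^2}\qquad(n\ge r).
\]
This gives \eqref{main}.

The right side of \eqref{main} is continuous in $\theta$, so we may evaluate it at $\theta=5/4$ in case (M) and at $\theta=4/7$ in case (Z). We have
\[
 \Pi=\frac{(2\theta)^5}5,\qquad s_j=8\sum_{l=0}^j\binom jl\binom{j+l}l\frac{\theta^{l+3}}{l+3}.
\]

For $\theta=5/4$ we find $Q<2.73$, $\Pi=19.53125$ and
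\[
 s_2=63.802\ldots,\qquad s_3=312.011\ldots,\qquad s_4=1635.86\ldots.
\]
For $r=4$ we have $\lambda<0.0364$, and for $r=3$ we have $\lambda<0.0419$. So \eqref{main} gives
\begin{align*}
 \limsup N_{\ge4}/N&\le2.73\times0.0000574\times4.044<0.00064,\\
 \limsup N_{\ge3}/N&\le2.73\times0.00192\times3.051<0.016 .
\end{align*}
This proves Theorem \ref{thm1}.

For $\theta=4/7$ we find $Q<2$, $\Pi=0.38993\ldots$, $s_3=6.9094\ldots$ and $s_4=21.626\ldots$. For $r=4$ we have $\lambda<0.1021$, and so
\[
 \limsup N_{\ge4}/N\le2\times0.002334\times4.161<0.0195 .
\]
Summing over dyadic ranges of $\gamma$ proves Theorem \ref{thm2}.

\end{document}
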